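\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{mainthm}{Theorem}
\newtheorem{dfn}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\I}{{\mathbf I}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fd}{{\mathfrak d}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Lagrangian Representations and Spectral Curves]
{Lagrangian Representations and Spectral Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
This paper gives a short proof of a theorem of Falbel and Wentworth: conjugacy
classes realized by a unitary representation of the fundamental group of a
punctured sphere are also realized by products of Lagrangian involutions. We
replace a pair of hermitian matrices by a real symmetric pair with the same
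spectral curve. Beyond basic algebra, the only input is that every point of a
Jacobian is divisible by two.
\end{abstract}

\maketitle

\section{Introduction}

Write $A\sim B$ if two $n\times n$ matrices are conjugate by an element of
$U(n)$. The multiplicative eigenvalue problem is to decide when conjugacy classes
$C_1,\ldots,C_\ell$ in $U(n)$ contain matrices with $A_1\cdots A_\ell=\I$ (see
\cite{AW,Be,Bi} for the solution and \cite{Fu} for a survey). Such matrices form a
representation of the group
$$
\Gamma_\ell=\langle\gamma_1,\ldots,\gamma_\ell:\gamma_1\cdots\gamma_\ell=1\rangle\ ,
$$
which is said to \emph{realize} the classes.

Let $\sigma_0$ be complex conjugation on $\C^n$. Every Lagrangian subspace is of
the form $L=h\R^n$ with $h\in U(n)$, and it is the fixed set of the
\emph{Lagrangian involution} $h\sigma_0h^{-1}$. Any $\ell$ such involutions
$\sigma_1,\ldots,\sigma_\ell$ define a unitary representation
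$\gamma_s\mapsto\sigma_s\sigma_{s+1}$, with indices taken modulo $\ell$.
Representations of this kind are called \emph{Lagrangian}. Our purpose is to give
a simple proof of the main theorem of \cite{FW}.

\begin{mainthm}[Falbel--Wentworth; cf.\ Section \ref{S:proof}]\label{T:main}
Let $n\geq1$ and $\ell\geq3$, and suppose that $A_1,\ldots,A_\ell\in U(n)$ satisfy
$A_1\cdots A_\ell=\I$. Then there are Lagrangian involutions
$\sigma_1,\ldots,\sigma_\ell$ with $\sigma_s\sigma_{s+1}\sim A_s$ for all $s$.
That is, all conjugacy classes realized by a unitary representation of
$\Gamma_\ell$ are realized by a Lagrangian one.
\end{mainthm}

We deduce this from a statement about two hermitian matrices. For $n\times n$
matrices $X$ and $Y$, set
$$
F_{X,Y}(a,b,c)=\det\bigl(a\I+b(X+Y)+cXY\bigr)\ .
$$

\begin{mainthm}[cf.\ Section \ref{S:pairs}]\label{T:real}
If $X$ and $Y$ are hermitian, there are real symmetric matrices $X'\sim X$ and
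$Y'\sim Y$ with $F_{X',Y'}=F_{X,Y}$.
\end{mainthm}

The proof of Theorem \ref{T:main} in \cite{FW} starts from the polytope of
realizable classes, whose description comes from parabolic bundles and the
Mehta--Seshadri theorem \cite{MS}. It then uses deformation theory and a
topological argument to cross the walls of this polytope. Schaffhauser
\cite{S1,S2} gave a second proof, valid for all compact connected groups, by
establishing a real convexity theorem for group-valued moment maps. One can also
translate the question into one about real polystable parabolic bundles, using the
real form of the Mehta--Seshadri theorem \cite{BS}, which rests on the existence
of Hermitian--Yang--Mills metrics.

The argument below uses no inequalities, convexity, stability or symplectic
geometry, and it does not distinguish reducible from irreducible representations.
Section \ref{S:involutions} contains one lemma of linear algebra. In Section
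\ref{S:pairs} we place $X$ and $Y$ in a hermitian pencil of size $2n$. The
polynomial vectors form a module over the coordinate ring of the curve
$F_{X,Y}(a,b,1)=0$. The even part of this module is a fractional ideal, and by the
Abel--Jacobi theorem we may take it to be a square $\fa^2$. Replacing $\fa^2$ by
the product of $\fa$ with its complex conjugate creates a real structure, and an
orthonormal basis of the new module displays $X'$ and $Y'$. Section \ref{S:proof}
passes to Theorem \ref{T:main} by the Cayley transform, and Section
\ref{S:examples} illustrates Theorem \ref{T:real}.

Several of the ideas come from earlier work. Speyer \cite{Sp} brought
determinantal plane curves to the additive and singular value forms of Horn's
problem, and Lemma \ref{L:dense} follows his density argument. The part $c=0$ of
Theorem \ref{T:real} is the known fact that the additive problem has the same
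answer for real symmetric and hermitian matrices \cite[Theorem 20]{Fu}. This fact
also follows from the Helton--Vinnikov theorem \cite{HV}, which was used in
\cite{HS} to replace hermitian pairs by real ones. Closest to our method is
Hanselka's algebraic proof of the Helton--Vinnikov theorem \cite{H}. From it we
take the device of extracting a square root in the class group and multiplying by
the conjugate ideal. Lemma \ref{L:basis} is a positive definite case of the
Harder--Djokovi\'c theorem \cite{D}, which is used in \cite{H} as well, and
conjugating a pencil by a rational unitary matrix is the dressing action of
integrable systems \cite{TU}. The results of \cite{HV,H} are not used, and they do
not directly give Theorem \ref{T:real}: applied to our pencil, they yield a real
pencil that need not have the required block form. (Determinantal representations
with symmetry are studied in \cite{PV}.) What is added here is the encoding of the
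unitary problem by this pencil, and a way of taking the square root that keeps its
blocks. Lemma \ref{L:pairs} and the reduction to $\ell=3$ are essentially in
\cite{FW}, and we include their proofs.

The essential case $\ell=3$ of Theorem \ref{T:main} may be phrased without
involutions, and this is the form in which we reach it.

\begin{mainthm}\label{T:sym}
For $A,B\in U(n)$ there are symmetric unitary matrices $A'\sim A$ and $B'\sim B$
with $A'B'\sim AB$.
\end{mainthm}

\section{Lagrangian Involutions}\label{S:involutions}

\begin{lem}\label{L:pairs}
\begin{enumerate}
\item The Lagrangian involutions are exactly the maps $S\sigma_0$ with $S$
symmetric and unitary.
\item If $\sigma_1,\sigma_2,\tau_1,\tau_2$ are Lagrangian involutions with
$\sigma_1\sigma_2\sim\tau_1\tau_2$, then some $h\in U(n)$ satisfies
$h\tau_jh^{-1}=\sigma_j$ for $j=1,2$.
\end{enumerate}
\end{lem}

\begin{proof}
For $h\in U(n)$ we have $h\sigma_0h^{-1}=hh^T\sigma_0$. Conversely, let $S$ be
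symmetric and unitary. Since $S\bar S=\I=\bar SS$, its real and imaginary parts
are commuting real symmetric matrices. Hence $S=ODO^{-1}$ with $O\in O(n)$, where
$D$ is any prescribed diagonal matrix conjugate to $S$. Then $S=hh^T$ for
$h=OD^{1/2}$, which proves (1).

For (2), fix a diagonal $D\sim\sigma_1\sigma_2$. After a conjugation we have
$(\sigma_1,\sigma_2)=(S\sigma_0,\sigma_0)$ with $S\sim D$. As $O$ commutes with
$\sigma_0$, this pair is conjugate to $(D\sigma_0,\sigma_0)$. The same holds for
$(\tau_1,\tau_2)$.
\end{proof}

\section{Pairs of Hermitian Matrices}\label{S:pairs}

\subsection{The spectral curve}

\begin{dfn}
A pair $(X,Y)$ is \emph{generic} if the three partial derivatives of $F_{X,Y}$
have no common zero in $\C P^2$.
\end{dfn}

For a generic pair the curve $F_{X,Y}=0$ is nonsingular. The polynomial $F_{X,Y}$
is also irreducible, because two factors would have a common zero, and all the
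partial derivatives would vanish there.

\begin{lem}\label{L:dense}
Generic pairs are dense in the space of hermitian pairs.
\end{lem}

\begin{proof}
By elimination theory, the nongeneric pairs form an algebraic subset of the space
of all pairs of complex matrices. It is a proper subset. Indeed, let
$\omega=e^{2\pi i/n}$, let $X=\diag(\omega,\ldots,\omega^n)$, and let $Y$ be the
permutation matrix of an $n$-cycle. Then
$$
F_{X,Y}=\prod_j(a+b\omega^j)+(-1)^{n-1}\prod_j(b+c\omega^j)=a^n-2(-b)^n+c^n\ ,
$$
so this pair is generic. The hermitian pairs are a real form of the space of
complex pairs, so a nonzero polynomial cannot vanish on a nonempty open set of
them.
\end{proof}

We shall quote the \emph{Abel--Jacobi theorem}: on a compact Riemann surface, the
group of divisors of degree zero modulo principal divisors is isomorphic to a
complex torus (see \cite[\S\S20--21]{Fo}). It enters only through the next lemma.

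\begin{lem}\label{L:root}
Let $R$ be the coordinate ring of a nonsingular irreducible complex affine curve,
and $K$ its field of fractions. Every nonzero fractional ideal of $R$ has the form
$p\,\fa^2$, with $p\in K$ and $\fa$ a fractional ideal.
\end{lem}

\begin{proof}
The ring $R$ is a Dedekind domain, and its nonzero fractional ideals correspond to
the divisors on the curve. Given a divisor, add a multiple of a point at infinity
to obtain a divisor $D$ of degree zero on the smooth compactification. Every
element of a torus is twice another, so $D=2D'+\operatorname{div}(p)$. Now discard
the points at infinity.
\end{proof}

\subsection{Self-dual lattices}

Let $v$ be an indeterminate, $V=\C(v)^m$, and $M=\C[v]^m$. For vectors and
matrices over $\C(v)$, a bar conjugates the coefficients and fixes $v$. We write
$g^*=\bar g^T$ and $\langle x,y\rangle=y^*x\in\C(v)$. If $g^*g=\I$, then $g$ is
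unitary at each real point where it is defined. In particular,
\begin{equation}\label{E:bounded}
g^*g=\I\quad\Longrightarrow\quad
\text{$g$ is bounded on $\R$ and has no real poles.}
\end{equation}

\begin{dfn}
A \emph{lattice} is a finitely generated $\C[v]$-submodule $N\subset V$ that spans
$V$. It is \emph{self-dual} if it equals
$$
N^\vee=\{y\in V:\langle x,y\rangle\in\C[v]\text{ for all }x\in N\}\ .
$$
\end{dfn}

A lattice is free, so it equals $gM$ for some $g\in GL_m(\C(v))$. Since
$(gM)^\vee=(g^*)^{-1}M$, it is self-dual exactly when $g^*g\in GL_m(\C[v])$.

\begin{lem}\label{L:basis}
If $N$ is a self-dual lattice, there is a unique $g\in GL_m(\C(v))$ with $N=gM$
and $g(\infty)=\I$. Moreover, $g^*g=\I$.
\end{lem}

\begin{proof}
Expand a nonzero $x\in N$ at infinity as $x=v^d(x^0+O(1/v))$, with
$0\neq x^0\in\C^m$, and call $d$ its degree. Then $\langle x,x\rangle$ is a
polynomial with leading term $|x^0|^2v^{2d}$, so $d\geq0$. Choose a basis
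$x_1,\ldots,x_m$ of $N$ whose degrees $d_j$ have the least possible sum. The
vectors $x_j^0$ are independent. For if $\sum c_jx_j^0=0$ nontrivially, and $d_k$
is maximal among the indices with $c_k\neq0$, then replacing $x_k$ by
$\sum c_jv^{d_k-d_j}x_j$ lowers the sum.

The matrix $g$ with columns $x_j$ therefore has determinant of degree $\sum d_j$.
As $\det(g^*g)$ is a nonzero constant, every $d_j$ is zero, and $g(\infty)$ is
finite and invertible. Replace $g$ by $g\,g(\infty)^{-1}$. Then $g^*g$ is a
polynomial matrix with value $\I$ at infinity, so it equals $\I$. If $g_1$ also
satisfies $N=g_1M$ and $g_1(\infty)=\I$, then $g^{-1}g_1=\I$ for the same reason.
\end{proof}

\subsection{Construction of the real pair}

\begin{prop}\label{P:generic}
Theorem \ref{T:real} holds for generic hermitian pairs $(X,Y)$.
\end{prop}

\begin{proof}
Take $m=2n$, and set
$$
H=\begin{pmatrix}X&v\I\\ v\I&Y\end{pmatrix}\ ,\qquad
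E=\begin{pmatrix}0&\I\\ \I&0\end{pmatrix}\ ,\qquad
J=\begin{pmatrix}\I&0\\ 0&-\I\end{pmatrix}\ .
$$
Then $H^*=H$, and since the off-diagonal blocks are scalar,
\begin{equation}\label{E:char}
\det(u\I-H)=\det\bigl((u\I-X)(u\I-Y)-v^2\I\bigr)=F_{X,Y}(u^2-v^2,-u,1)\ .
\end{equation}

\medskip\noindent\emph{Step 1. The module.}
Let $f(u,t)=F_{X,Y}(u^2-t,-u,1)$. The map $(u,t)\mapsto(u^2-t,-u)$ is an
automorphism of $\C^2$, so $f$ is irreducible and defines a nonsingular curve. It
is monic of degree $2n$ in $u$. Hence $R=\C[u,t]/(f)$ is a Dedekind domain, with
field of fractions $K=\C(t)[u]/(f)$ of degree $2n$ over $\C(t)$. By \eqref{E:char}
and the Cayley--Hamilton theorem, $u\mapsto H$, $t\mapsto v^2\I$ embeds the field
$K$ in the matrices over $\C(v)$. From now on we regard elements of $K$ as
matrices. The adjoint $p\mapsto p^*$ is then an automorphism of $R$ and of $K$; it
fixes $u$ and $t$ and conjugates constants.

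The involution $(\theta x)(v)=Jx(-v)$ of $V$ preserves $M$, anticommutes with $v$,
and commutes with $H$, hence with $K$. Let $V_\pm$ be its eigenspaces, and put
$M_\pm=M\cap V_\pm$. Then $V_-=v^{-1}V_+$ and $M=M_+\oplus M_-$. The space $V_+$
consists of the vectors whose first $n$ entries are even and whose last $n$ entries
are odd. It has dimension $2n$ over $\C(t)$, so it is a line over $K$. In this line
we have finitely generated $R$-modules
$$
tM_+\subset vM_-\subset M_+\ .
$$
By Lemma \ref{L:root}, $M_+=\fa^2e$ for some nonzero $e\in V_+$ and some fractional
ideal $\fa$. Also $vM_-=\fd M_+$ for an ideal $\fd\subset R$ containing $t$. The
prime factors of $\fd$ have the form $(u-\lambda,t)$, where
$f(\lambda,0)=\det(\lambda\I-X)\det(\lambda\I-Y)=0$. Each such $\lambda$ is real.
Thus
\begin{equation}\label{E:M}
M=\fa^2e\,\oplus\,v^{-1}\fd\,\fa^2e\ ,\qquad \fd^*=\fd\ .
\end{equation}

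\medskip\noindent\emph{Step 2. A lattice with a real structure.}
Put $\fc=\fa^*\fa^{-1}$, so that $\fc\fc^*=R$, and consider the lattice
\begin{equation}\label{E:N}
N=\fc M=\fa\fa^*e\,\oplus\,v^{-1}\fd\,\fa\fa^*e\ .
\end{equation}
It is preserved by $H$ and $\theta$. It is self-dual, since
$\langle px,y\rangle=\langle x,p^*y\rangle$ gives
$$
y\in N^\vee\iff \fc^*y\subset M^\vee=M\iff y\in\fc M\ .
$$

Each vector of $V=Ke\oplus v^{-1}Ke$ is uniquely of the form $pe$, with $p$ in the
commutative algebra $K\oplus v^{-1}K=\C(v)[H]$. Define
$$
\kappa(pe)=p^*e\ .
$$
This is an involution of $V$, antilinear over $\C(v)$. It commutes with $H$. It
preserves $V_+$ and $V_-$, and so commutes with $\theta$. By commutativity,
$\langle p^*e,q^*e\rangle=\langle qe,pe\rangle$; that is,
\begin{equation}\label{E:kappa}
\langle\kappa x,\kappa y\rangle=\langle y,x\rangle\ .
\end{equation}
Finally, $\kappa N=N$ by \eqref{E:N}, because $\fa\fa^*$ and $\fd$ are
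self-conjugate.

\medskip\noindent\emph{Step 3. The new pair.}
Write $N=gM$ as in Lemma \ref{L:basis}. The matrix $\theta g\theta=Jg(-v)J$ also
carries $M$ onto $N$ and equals $\I$ at infinity. By uniqueness, $g$ commutes with
$\theta$. By \eqref{E:bounded}, $g(0)$ is defined and unitary. It commutes with
$J$, so $g(0)=\diag(g_1,g_2)$ with $g_1,g_2\in U(n)$.

The matrix $H'=g^{-1}Hg$ preserves $M$, so its entries are polynomials. Since
$g=\I+O(1/v)$ at infinity, $H'=vE+O(1)$ there. Therefore
$$
H'=H'(0)+vE=\begin{pmatrix}X'&v\I\\ v\I&Y'\end{pmatrix}\ ,\qquad
X'=g_1^{-1}Xg_1\ ,\quad Y'=g_2^{-1}Yg_2\ .
$$
As $H'$ and $H$ have the same characteristic polynomial, \eqref{E:char} shows that
$F_{X',Y'}=F_{X,Y}$ on the plane $c=1$, and hence everywhere by homogeneity.

\medskip\noindent\emph{Step 4. Reality.}
The antilinear involution $g^{-1}\kappa g$ preserves $M$, so it has the form
$x\mapsto S\bar x$, where $S$ is a polynomial matrix and $S\bar S=\I$. From
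\eqref{E:kappa} and $g^*g=\I$ we get $S^*S=\I$. By \eqref{E:bounded}, $S$ is
constant. It is thus a symmetric unitary matrix.

This involution commutes with $\theta$ and $H'$, which means that $SJ=JS$ and
$S\overline{H'}=H'S$. The first equation and the coefficient of $v$ in the second
give $S=\diag(S_1,S_1)$. The constant term of the second then says that
$S_1\sigma_0$ commutes with $X'$ and $Y'$. By Lemma \ref{L:pairs} (1),
$S_1\sigma_0=h\sigma_0h^{-1}$ for some $h\in U(n)$. So the hermitian matrices
$h^{-1}X'h$ and $h^{-1}Y'h$ are real, and they form the required pair.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:real}]
By Lemma \ref{L:dense}, $(X,Y)$ is a limit of generic hermitian pairs $(X_k,Y_k)$.
The real symmetric pairs $(X_k',Y_k')$ given by Proposition \ref{P:generic} are
bounded, since $X_k'\sim X_k$ and $Y_k'\sim Y_k$. Let $(X',Y')$ be the limit of a
subsequence. The characteristic polynomials and the polynomial $F$ depend
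continuously on the pair, so $(X',Y')$ has the stated properties.
\end{proof}

\section{Proof of the Main Theorem}\label{S:proof}

\begin{proof}[Proof of Theorem \ref{T:sym}]
The statement is unaffected if $A$ and $B$ are multiplied by scalars of modulus
one, so we may assume that neither has the eigenvalue $1$. Then
$$
A=(X+i\I)^{-1}(X-i\I)\ ,\qquad B=(Y-i\I)(Y+i\I)^{-1}
$$
with $X$ and $Y$ hermitian, and
$$
(X+i\I)(z\I-AB)(Y+i\I)=(1-z)\I+i(1+z)(X+Y)+(z-1)XY\ .
$$
Taking determinants,
\begin{equation}\label{E:cayley}
\det(z\I-AB)=\frac{F_{X,Y}\bigl(1-z,\,i(1+z),\,z-1\bigr)}
{\det(X+i\I)\det(Y+i\I)}\ .
\end{equation}
Define $A'$ and $B'$ by the same formulas from the pair $(X',Y')$ of Theorem
\ref{T:real}. They are symmetric and unitary, with $A'\sim A$ and $B'\sim B$. By
\eqref{E:cayley}, the unitary matrices $A'B'$ and $AB$ have the same
characteristic polynomial, so $A'B'\sim AB$.
\end{proof}

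\begin{proof}[Proof of Theorem \ref{T:main}]
We show by induction on $k\leq\ell$ that there are Lagrangian involutions
$\sigma_1,\ldots,\sigma_k$ with
\begin{equation}\label{E:induction}
\sigma_s\sigma_{s+1}\sim A_s\quad(1\leq s<k)\ ,\qquad
\sigma_1\sigma_k\sim A_1\cdots A_{k-1}\ .
\end{equation}
For $k=1$ the product is empty, and any $\sigma_1$ will do. Assume
\eqref{E:induction} for some $k<\ell$. Apply Theorem \ref{T:sym} to
$A=A_1\cdots A_{k-1}$ and $B=A_k$, and put
$$
\tau_1=A'\sigma_0\ ,\qquad\tau_2=\sigma_0\ ,\qquad
\tau_3=\sigma_0B'=\overline{B'}\sigma_0\ .
$$
These are Lagrangian involutions by Lemma \ref{L:pairs} (1), and
$$
\tau_1\tau_2=A'\sim\sigma_1\sigma_k\ ,\qquad \tau_2\tau_3=B'\sim A_k\ ,\qquad
\tau_1\tau_3=A'B'\sim A_1\cdots A_k\ .
$$
By Lemma \ref{L:pairs} (2), we may conjugate all three so that $\tau_1=\sigma_1$
and $\tau_2=\sigma_k$. Setting $\sigma_{k+1}=\tau_3$ gives \eqref{E:induction} for
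$k+1$.

For $k=\ell$, the last condition in \eqref{E:induction} reads
$\sigma_1\sigma_\ell\sim A_\ell^{-1}$. Hence $\sigma_\ell\sigma_1\sim A_\ell$, and
the theorem is proved.
\end{proof}

\section{An Example}\label{S:examples}

The pair $(X',Y')$ of Theorem \ref{T:real} is in general not simultaneously
conjugate to $(X,Y)$. Take
$$
X=\begin{pmatrix}1&0&0\\0&0&0\\0&0&-1\end{pmatrix}\ ,\qquad
Y=\begin{pmatrix}0&i&-i\\-i&0&i\\i&-i&0\end{pmatrix}\ .
$$
Here $\Tr\bigl((XY-YX)^3\bigr)=12i$, whereas this trace vanishes for every real
symmetric pair. Let $y>0$ satisfy $y^2=\sqrt5-2$, and set $X'=X$ and
$$
Y'=\begin{pmatrix}y&p&r\\p&-2y&q\\r&q&y\end{pmatrix}\ ,\qquad
\begin{aligned}
p&=\sqrt{1-y-2y^2}\ ,\\ q&=\sqrt{1+y-2y^2}\ ,\\ r&=-\sqrt{1+y^2}\ .
\end{aligned}
$$
These entries are real, and $pqr=-2y^3$. The principal $2\times2$ minors of $Y'$
are $-1+y$, $-1$ and $-1-y$, and its trace and determinant vanish. So $Y'$, like
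$Y$, has eigenvalues $0$ and $\pm\sqrt3$. Expanding in principal minors gives
$$
F_{X',Y'}=F_{X,Y}=a^3-4ab^2+2b^2c+ac^2\ .
$$

\end{document}
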